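\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\de}{\,\mathrm d}
\newcommand{\curl}{\nabla\times}
\newcommand{\frakF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
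\newcommand{\hs}{\hat{\bm s}}
\newcommand{\vb}{\bar{\bm v}}

\title{A short proof of global bifurcation for doubly periodic\\
gravity-capillary waves on Beltrami flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilder, To and Wahl\'en recently showed that small doubly periodic gravity-capillary waves on Beltrami flows continue to global curves of genuinely three-dimensional waves. Each curve is a closed loop, unless the surface gradient blows up in $C^{0,\gamma}$, the wave velocity blows up, or the surface approaches the bed. We give a short proof of this theorem. In polar coordinates around the laminar flows, the bifurcation point with its two-dimensional kernel becomes a regular point, so that the curves are produced by the analytic global implicit function theorem. The velocity field is bounded by its surface values using Parseval's identity, and all regularity comes from Schauder estimates for scalar equations.
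\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Three-dimensional steady water waves of small amplitude have been constructed in several settings, with and without vorticity. The first existence theorem beyond the perturbative regime is very recent and is due to Hilder, To and Wahl\'en \cite{HTW}. It concerns doubly periodic gravity-capillary waves whose velocity is a Beltrami field. The purpose of this paper is to prove their theorem by a considerably shorter argument.

The fluid has unit density and lies between a flat bed $z=-d$ and a free surface $z=\eta(\bm x')>-d$, where $\bm x'=(x,y)$. In a frame moving with the wave, its velocity $\bm u$ is assumed to satisfy $\curl\bm u=\alpha\bm u$ and $\nabla\cdot\bm u=0$ for a constant $\alpha\in\R$. Such a field solves the steady Euler equations with pressure $\mathrm{const}-\frac12|\bm u|^2-gz$, where $g>0$ is the acceleration of gravity. The simplest examples are the laminar flows
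\[
 \bm U(\bm c)=c_1(\cos\alpha z,-\sin\alpha z,0)+c_2(\sin\alpha z,\cos\alpha z,0),\qquad \bm c\in\R^2 .
\]

\subsection{Problem formulation and main results}

Fix a lattice $\Lambda\subset\R^2$ with dual lattice $\Lambda'$, and write
\[
 \T=\R^2/\Lambda,\qquad \Omega^\eta=\{(\bm x',z)\in\T\times\R: -d<z<\eta(\bm x')\}.
\]
All functions are thus doubly periodic, and all integrals are taken over one period cell. With surface tension coefficient $\sigma>0$ and outward unit normal $\bm n$, the problem studied in \cite{LSW,HTW} is
\begin{subequations}\label{eq:problem}
\begin{alignat}{2}
 \curl\bm u=\alpha\bm u,\qquad \nabla\cdot\bm u&=0 &&\text{in }\Omega^\eta,\label{eq:beltrami}\\
 \bm u\cdot\bm n&=0 &&\text{on }\partial\Omega^\eta,\label{eq:kinematic}\\
 \int_{\Omega^\eta}\big(u_j-U_j(\bm c)\big)\de V&=0 &&\text{for }j=1,2,\label{eq:mean}\\
 \frac12|\bm u|^2+g\eta-\sigma\nabla\cdot\bigg(\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\bigg)&=\frac12|\bm c|^2\qquad &&\text{on }z=\eta.\label{eq:bernoulli}
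\end{alignat}
\end{subequations}
It is solved by $(\bm u,\eta)=(\bm U(\bm c),0)$ for every $\bm c$. Suppose that at $\bm c=\bm c^*$ the linearised problem has exactly two modes $\cos(\bm k_1\cdot\bm x')$ and $\cos(\bm k_2\cdot\bm x')$; the precise assumptions \ref{H1}--\ref{H3} are given in Section~\ref{sec:local}. Our main result, Theorem~\ref{thm:main}, recovers \cite[Theorem 4.5]{HTW} in full. It says that
\begin{itemize}
 \item for each unit vector $\hs\in\R^2$ with $\hat s_1\hat s_2\neq0$, a locally analytic curve of solutions starts at the laminar flow, and along it the amplitudes of the two modes are $r\hat s_1$ and $r\hat s_2$;
 \item the waves are genuinely three-dimensional, except at isolated points where $r=0$;
 \item the curve is a closed loop, or else the following quantity tends to infinity along it:
\begin{equation}\label{eq:N}
 \cN(\eta,\bm c)=\|\nabla\eta\|_{C^{0,\gamma}}+|\bm c|+\frac1{\min(\eta+d)}.
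\end{equation}
\end{itemize}
The proof is self-contained apart from the scalar Schauder estimates and the analytic continuation theorem stated in the appendices. It differs from the original in each of its three parts.

\paragraph{Reformulation.}
We subtract the laminar flow before flattening the domain, and we do not pass to a fixed point problem. A single lemma reduces the div-curl system to a scalar conormal problem, in which \eqref{eq:mean} is just the weak equation for the constant part of the field. This lemma supplies the Fredholm property, higher regularity and the crucial $C^{0,\gamma}$ estimate. It replaces the Biot--Savart operator, the Hodge decomposition and the Schauder theory for div-curl systems in \cite[Section 2, Appendices A and D]{HTW}.

\paragraph{Bifurcation analysis.}
We write the perturbation of the laminar flow as $\tau\omega$, with $\omega$ on an $L^2$-sphere, and divide the equations by $\tau$. The linearisation with respect to $(\omega,\bm c)$ is then invertible at the bifurcation point itself. Hence we need no Lyapunov--Schmidt reduction, no invariant subspaces of waves depending on one horizontal variable, and no separate study of non-degeneracy along the local branch; compare \cite[Appendices B and C]{HTW}.

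\paragraph{Refinement of alternatives.}
Blow-up of the velocity alone is excluded by estimating $\bm u$ through its surface values. In \cite[Lemma 4.4]{HTW} this is done by contradiction, using compactness and unique continuation. We extend $\bm u$ by zero and read the estimate off from its Fourier coefficients.

\subsection{Related results}

Small irrotational doubly periodic gravity-capillary waves were found by Reeder and Shinbrot \cite{RS} and by Craig and Nicholls \cite{CN}; see \cite{BBM} for recent progress. For Beltrami flows, the local theory is due to Lokharu, Seth and Wahl\'en \cite{LSW}, with further developments in \cite{GNPW,Seth}. We know of no proof of the global result other than the one in \cite{HTW}. Both that proof and ours rest on the analytic continuation theory of Dancer \cite{Dancer} and Buffoni and Toland \cite{BT}.

Several ideas below are borrowed. The flattening, the function spaces, the vector potential in the flat slab and the computation of the dispersion relation follow \cite{LSW}. From \cite{HTW} we take the idea of fixing the ratio of the two amplitudes, and the plan of integrating the Bernoulli condition, bounding the velocity by its surface values and then bootstrapping. Division by the amplitude goes back to Crandall and Rabinowitz \cite{CR}, and continuation on a unit sphere is familiar from nonlinear eigenvalue problems \cite{BCFP}. Alberti \cite{Alberti} reduces H\"older estimates for Maxwell's equations to scalar Schauder theory in much the same way as we do for the div-curl system. Finally, Lemma~\ref{lem:L2} can be viewed as a Fourier version of the boundary integral representation of force-free fields \cite{Kress}, and shifting the frequency lattice to avoid the zeros of a symbol is a device used by H\"ahner \cite{Hahner}.

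\subsection{Outline}

Section~\ref{sec:reformulation} writes \eqref{eq:problem} as an analytic Fredholm equation. Section~\ref{sec:local} introduces polar coordinates and solves the local problem. Section~\ref{sec:global} contains the a priori estimates and the main theorem, and Section~\ref{sec:discussion} a brief discussion. The results that we quote are stated in Appendices~\ref{app:schauder} and~\ref{app:global}.

\section{Reformulation of the problem}\label{sec:reformulation}

Fix an integer $k\ge0$ and $\gamma\in(0,1)$. We denote the $C^{m,\gamma}$ norm by $\|\cdot\|_{m,\gamma}$, with the convention that $\|\cdot\|_{-1,\gamma}$ is the supremum norm $\|\cdot\|_\infty$. The words even and odd, and the subscripts `e' and `o', refer to the reflection $\bm x'\mapsto-\bm x'$. A vector field $\bm v$ is called \emph{symmetric} if its horizontal part $\bm v_h=(v_1,v_2)$ is even and $v_3$ is odd. Curls of symmetric fields and gradients of odd functions are symmetric. We look for solutions with $\eta$ even and $\bm u$ symmetric.

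\subsection{Flattening transformation}

The laminar flow satisfies \eqref{eq:beltrami} for all $z\in\R$, and $|\bm U(\bm c)|=|\bm c|$. We may therefore take $\bm v=\bm u-\bm U(\bm c)$ as the unknown in $\Omega^\eta$. Let $\beta=1+z/d$ and define
\[
 \frakF\colon\overline{\Omega^0}\to\overline{\Omega^\eta},\quad \frakF(\bm x',z)=(\bm x',z+\beta\eta),\qquad J=\det D\frakF=1+\frac\eta d,\qquad A(\eta)=\frac1J D\frakF^TD\frakF .
\]
The flattened field $\vb=J(D\frakF)^{-1}\,\bm v\circ\frakF$ has the components
\[
 \vb_h=J\,\bm v_h\circ\frakF,\qquad \bar v_3=v_3\circ\frakF-\beta\,\nabla\eta\cdot(\bm v_h\circ\frakF).
\]
By the chain rule, $\nabla\cdot\vb=J(\nabla\cdot\bm v)\circ\frakF$, and $\curl(A(\eta)\vb)$ is the flattening of $\curl\bm v$. For even $\eta$, both flattening and multiplication by $A(\eta)$ preserve symmetry. Put
\begin{align*}
 \cW^m&=\{\bm w\in C^{m,\gamma}(\overline{\Omega^0};\R^3):\bm w\text{ is symmetric and }\nabla\cdot\bm w=0\text{ weakly}\},\\
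 \cV^m&=\Big\{\bm w\in\cW^m: w_3|_{z=-d}=0,\ \int_{\Omega^0}\bm w_h\de V=0\Big\}.
\end{align*}
For $\vb\in\cV^{k+1}$, problem \eqref{eq:problem} is then equivalent to
\begin{subequations}\label{eq:flat}
\begin{alignat}{2}
 \curl(A(\eta)\vb)-\alpha\vb&=0\qquad&&\text{in }\Omega^0,\label{eq:flat-a}\\
 \bar v_3|_{z=0}-\bm U_h(\bm c)|_{z=\eta}\cdot\nabla\eta&=0&&\text{on }\T,\label{eq:flat-b}\\
 g\eta-\cM(\nabla\eta):D^2\eta+B(\vb,\eta,\bm c)&=0&&\text{on }\T,\label{eq:flat-c}
\end{alignat}
\end{subequations}
where
\[
 \cM(\bm p)=\sigma\,\frac{(1+|\bm p|^2)I-\bm p\otimes\bm p}{(1+|\bm p|^2)^{3/2}},\qquad
 B(\vb,\eta,\bm c)=\Big(\bm U(\bm c)\cdot\bm v+\frac12|\bm v|^2\Big)\Big|_{z=\eta}.
\]
The matrix $\cM(\bm p)$ is positive definite and even in $\bm p$. Since $\bm v|_{z=\eta}=J^{-1}D\frakF\,\vb|_{z=0}$, the term $B$ is a pointwise analytic function of $\vb|_{z=0}$, $\eta$, $\nabla\eta$ and $\bm c$.

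\subsection{The div-curl problem}

\begin{lemma}\label{lem:divcurl}
Let $m\ge1$ and $\eta\in C^{m+1,\gamma}_{\mathrm e}(\T)$ with $\eta>-d$. Then
\[
 \cA_\eta\colon\cV^m\to\cW^{m-1}\times C^{m,\gamma}_{\mathrm o}(\T),\qquad \cA_\eta\bm v=\big(\curl(A(\eta)\bm v),\,v_3|_{z=0}\big),
\]
is an isomorphism. If $\cA_\eta\bm v=(\bm w,f)$ and $0\le j\le m$, then
\begin{equation}\label{eq:divcurl}
 \|\bm v\|_{j,\gamma}\le C\big(\|\bm w\|_{j-1,\gamma}+\|f\|_{j,\gamma}\big),
\end{equation}
where $C$ depends on $\eta$ only through upper bounds for $\|\eta\|_{j+1,\gamma}$ and $1/\min(\eta+d)$.
\end{lemma}

\begin{proof}
Write $A=A(\eta)$. The stated bounds control the $C^{j,\gamma}$ norms of $A$ and $A^{-1}$, and hence also their ellipticity constants. Let $\cH$ be the space of fields $\bm b+\nabla\chi$, where $\bm b\in\R^2\times\{0\}$ is constant and $\chi\in H^1(\Omega^0)$ is odd. The two summands are orthogonal in $L^2$ and $\chi$ has mean zero, so the $L^2$ norm on $\cH$ is equivalent to $|\bm b|+\|\chi\|_{H^1}$. Every symmetric, curl-free $C^1$ field lies in $\cH$, since its potential on $\R^2\times(-d,0)$ is the sum of a linear function of $\bm x'$ and a periodic function, and can be chosen odd.

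A symmetric field $\bm v\in C^{m,\gamma}$ belongs to $\cV^m$ and satisfies $v_3|_{z=0}=f$ if and only if
\begin{equation}\label{eq:weak}
 \int_{\Omega^0}\bm v\cdot(\bm b+\nabla\chi)\de V=\int_\T f\,\chi|_{z=0}\de\bm x'\qquad\text{for all }\bm b+\nabla\chi\in\cH .
\end{equation}
Indeed, by symmetry \eqref{eq:weak} then also holds for even $\chi$, and so for all $\chi\in H^1(\Omega^0)$. In particular $\cA_\eta$ is injective: if $\cA_\eta\bm v=0$, then $A\bm v\in\cH$, and \eqref{eq:weak} gives $\int\bm v\cdot A\bm v\de V=0$.

Now let $(\bm w,f)$ be given. Let $\bm\psi$ be the symmetric solution of
\[
 -\Delta\bm\psi=\bm w\quad\text{in }\Omega^0,\qquad \psi_1=\psi_2=\partial_z\psi_3=0\quad\text{on }\partial\Omega^0 .
\]
These are three scalar problems, and the Neumann problem is solvable because $w_3$ is odd. The function $\nabla\cdot\bm\psi$ is harmonic and vanishes on $\partial\Omega^0$, so it is zero. Thus $\bm a=\curl\bm\psi$ satisfies $\curl\bm a=\bm w$, and $\|\bm a\|_{j,\gamma}\le C\|\bm w\|_{j-1,\gamma}$ by Theorem~\ref{thm:schauder}\ref{S1},\ref{S2}.

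By the Lax--Milgram lemma, there is a field $\bm b_0+\nabla\phi\in\cH$ such that
\[
 \bm v=A^{-1}(\bm a+\bm b_0+\nabla\phi)
\]
satisfies \eqref{eq:weak}, and $|\bm b_0|+\|\phi\|_{H^1}\le C(\|\bm a\|_{L^2}+\|f\|_{L^2})$. The right-hand side of \eqref{eq:weak} equals $\int_{\Omega^0}\partial_z(\beta f\chi)\de V$, so
\[
 \int_{\Omega^0}A^{-1}\nabla\phi\cdot\nabla\chi\de V=\int_{\Omega^0}\Big(\big(\beta f\bm e_3-A^{-1}(\bm a+\bm b_0)\big)\cdot\nabla\chi+\frac fd\,\chi\Big)\de V
\]
for all $\chi\in H^1(\Omega^0)$. Theorem~\ref{thm:schauder}\ref{S1} gives $\|\phi\|_{j+1,\gamma}\le C(\|\bm a\|_{j,\gamma}+\|f\|_{j,\gamma})$ for $0\le j\le m$. Hence $\bm v\in\cV^m$, $\cA_\eta\bm v=(\bm w,f)$, and \eqref{eq:divcurl} holds.
\end{proof}

\subsection{Final reformulation}

Let
\[
 \cX=\cV^{k+1}\times C^{k+2,\gamma}_{\mathrm e}(\T),\qquad
 \cY=\cW^k\times C^{k+1,\gamma}_{\mathrm o}(\T)\times C^{k,\gamma}_{\mathrm e}(\T),
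\]
and let $\cU$ be the open convex set of all $\Psi=(\vb,\eta)\in\cX$ with $\eta>-d$. The left-hand sides of \eqref{eq:flat} define a map $\cF\colon\cU\times\R^2\to\cY$ with $\cF(0,\bm c)=0$. It is real-analytic, being composed of bounded linear maps, products and analytic substitutions in H\"older algebras.

\begin{proposition}\label{prop:fredholm}
At every point of $\cU\times\R^2$, the operator $D_\Psi\cF$ is Fredholm of index zero.
\end{proposition}

\begin{proof}
Apply $D_\Psi\cF$ to $(\dot{\bm v},\dot\eta)$. In the first component, discard $-\alpha\dot{\bm v}$. In the third, keep only $g\dot\eta-\cM(\nabla\eta):D^2\dot\eta$. The discarded terms involve $\dot{\bm v}$, $\dot\eta$ and $\nabla\dot\eta$ with $C^{k,\gamma}$ coefficients, so they are compact because $C^{k+1,\gamma}$ embeds compactly in $C^{k,\gamma}$. What remains is a bounded operator of the form
\[
 \begin{pmatrix}\cA_\eta&*\\0&g-\cM(\nabla\eta):D^2\end{pmatrix},
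\]
which is invertible by Lemma~\ref{lem:divcurl} and Theorem~\ref{thm:schauder}\ref{S3}.
\end{proof}

\section{Local bifurcation}\label{sec:local}

For $\bm k\in\Lambda'\setminus\{0\}$ let $\bm k^\perp=(-k_2,k_1)$, and let $\kappa(|\bm k|)=\nu\coth(\nu d)$, where $\nu^2=|\bm k|^2-\alpha^2$. Here $\nu$ may be imaginary, and $\kappa=1/d$ if $\nu=0$. Define
\[
 \rho(\bm c,\bm k)=g+\sigma|\bm k|^2-\frac{(\bm c\cdot\bm k)^2}{|\bm k|^2}\kappa(|\bm k|)+\alpha\frac{(\bm c\cdot\bm k)(\bm c\cdot\bm k^\perp)}{|\bm k|^2},\qquad \rho(\bm c,0)=g .
\]
From now on we assume that $\bm c^*\in\R^2$ and the generators $\bm k_1,\bm k_2$ of $\Lambda'$ satisfy:
\begin{enumerate}[label=(H\arabic*)]
 \item\label{H1} $\alpha^2-|\bm k|^2\neq(n\pi/d)^2$ for all $\bm k\in\Lambda'$ and all integers $n\ge1$;
 \item\label{H2} the zeros of $\rho(\bm c^*,\cdot)$ in $\Lambda'$ are exactly $\pm\bm k_1$ and $\pm\bm k_2$;
 \item\label{H3} $\nabla_{\bm c}\rho(\bm c^*,\bm k_1)$ and $\nabla_{\bm c}\rho(\bm c^*,\bm k_2)$ are linearly independent.
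\end{enumerate}
These are the assumptions of \cite[Theorem 3.1]{HTW}, without the condition $\alpha d\notin2\pi\Z$. For $\alpha\ne0$ that condition follows from \ref{H1} with $\bm k=0$, and we allow $\alpha=0$.

Because the laminar flow was subtracted before flattening, the linearisation $L(\bm c)=D_\Psi\cF(0,\bm c)$ can be read off from \eqref{eq:flat}:
\begin{equation}\label{eq:L}
 L(\bm c)(\bm v,\eta)=\Big(\cT\bm v-(0,\bm c\cdot\nabla\eta),\ (g-\sigma\Delta)\eta+\bm c\cdot\bm v_h|_{z=0}\Big),
\end{equation}
where $\cT\bm v=(\curl\bm v-\alpha\bm v,\,v_3|_{z=0})$.

\begin{lemma}\label{lem:symbol}
The operator $\cT\colon\cV^{k+1}\to\cW^k\times C^{k+1,\gamma}_{\mathrm o}(\T)$ is an isomorphism. If we set $V(\bm c)\eta=\cT^{-1}(0,\bm c\cdot\nabla\eta)$, then
\begin{equation}\label{eq:symbol}
 (g-\sigma\Delta)\eta+\bm c\cdot(V(\bm c)\eta)_h|_{z=0}=\rho(\bm c,D)\eta,
\end{equation}
where $\rho(\bm c,D)$ is the Fourier multiplier with symbol $\rho(\bm c,\bm k)$.
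\end{lemma}

\begin{proof}
Suppose that $\cT\bm v=(0,f)$, and let $\hat{\bm v}(z)$ and $\hat f$ be the Fourier coefficients at $\bm k\in\Lambda'$. For $\bm k=0$ we have $\hat v_3=0$, and $\hat v_1+i\hat v_2$ is a multiple of $e^{-i\alpha z}$ with mean zero on $(-d,0)$. It vanishes, since \ref{H1} excludes $\alpha d\in2\pi\Z\setminus\{0\}$. For $\bm k\neq0$, the equations $\Delta v_3=-\alpha^2v_3$, $\nabla\cdot\bm v=0$ and $(\curl\bm v)_3=\alpha v_3$ give
\[
 \hat v_3''=(|\bm k|^2-\alpha^2)\hat v_3,\quad \hat v_3(-d)=0,\quad \hat v_3(0)=\hat f,\qquad
 \hat{\bm v}_h=\frac i{|\bm k|^2}\big(\hat v_3'\,\bm k-\alpha\hat v_3\,\bm k^\perp\big).
\]
By \ref{H1}, this boundary value problem determines $\hat v_3$, and $\hat v_3'(0)=\kappa(|\bm k|)\hat f$. Taking $f=0$ shows that $\cT$ is injective. Being a compact perturbation of $\cA_0$, it is an isomorphism. Taking $\hat f=i(\bm c\cdot\bm k)\hat\eta$ gives \eqref{eq:symbol}.
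\end{proof}

Now fix $\hs\in S^1$ with $\hat s_1\hat s_2\neq0$. Let $\cX_{\hs}\subset\cX$ be the closed hyperplane on which the coefficients of $\cos(\bm k_1\cdot\bm x')$ and $\cos(\bm k_2\cdot\bm x')$ in $\eta$ form a multiple of $\hs$. It contains
\[
 \omega^*=(V(\bm c^*)\eta^*,\eta^*),\qquad\text{where}\quad \eta^*=\hat s_1\cos(\bm k_1\cdot\bm x')+\hat s_2\cos(\bm k_2\cdot\bm x').
\]
By Lemma~\ref{lem:symbol} and \ref{H2},
\begin{equation}\label{eq:kernel}
 \ker L(\bm c^*)\cap\cX_{\hs}=\R\,\omega^* .
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product on $\cX$, scaled so that $\langle\omega^*,\omega^*\rangle=1$. We introduce polar coordinates $\Psi=\tau\omega$ by defining, on the open set
\[
 \cO=\{(\omega,\bm c,\tau)\in\cX_{\hs}\times\R^2\times\R:\tau\omega\in\cU\},
\]
the map
\begin{equation}\label{eq:G}
 \cG(\omega,\bm c,\tau)=\Big(\int_0^1D_\Psi\cF(\theta\tau\omega,\bm c)\,\omega\de\theta,\ \langle\omega,\omega\rangle-1\Big)\in\cY\times\R .
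\end{equation}
Its first component is $\cF(\tau\omega,\bm c)/\tau$ for $\tau\neq0$ and $L(\bm c)\omega$ for $\tau=0$. Thus $\cG$ is analytic, $\cG(\omega^*,\bm c^*,0)=0$, and every zero of $\cG$ gives a zero $(\tau\omega,\bm c)$ of $\cF$.

\begin{proposition}\label{prop:regular}
The operator $D_{(\omega,\bm c)}\cG$ is Fredholm of index zero throughout $\cO$, and it is an isomorphism at $(\omega^*,\bm c^*,0)$.
\end{proposition}

\begin{proof}
The $\omega$-derivative of the first component of $\cG$ is the restriction of $D_\Psi\cF(\tau\omega,\bm c)$ to a hyperplane, which has index $-1$ by Proposition~\ref{prop:fredholm}. Adding two unknowns and one equation makes the index zero.

It remains to prove injectivity at $(\omega^*,\bm c^*,0)$. Let $(\dot\omega,\dot{\bm c})$ lie in the kernel, with $\dot\omega=(\dot{\bm v},\dot\eta)$. By \eqref{eq:L},
\[
 \dot{\bm v}=V(\bm c^*)\dot\eta+V(\dot{\bm c})\eta^*,\qquad
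 (g-\sigma\Delta)\dot\eta+\big(\bm c^*\cdot\dot{\bm v}_h+\dot{\bm c}\cdot(V(\bm c^*)\eta^*)_h\big)\big|_{z=0}=0 .
\]
Since $V(\bm c)$ is linear in $\bm c$, the identity \eqref{eq:symbol} and its derivative in $\bm c$ turn this into
\[
 \rho(\bm c^*,D)\dot\eta+\dot{\bm c}\cdot\nabla_{\bm c}\rho(\bm c^*,D)\eta^*=0 .
\]
The Fourier coefficient at $\bm k_j$ gives $\hat s_j\,\dot{\bm c}\cdot\nabla_{\bm c}\rho(\bm c^*,\bm k_j)=0$ for $j=1,2$, so $\dot{\bm c}=0$ by \ref{H3}. Then $\dot\omega\in\R\,\omega^*$ by \eqref{eq:kernel}. The last component of $\cG$ gives $\langle\dot\omega,\omega^*\rangle=0$, and so $\dot\omega=0$.
\end{proof}

By the implicit function theorem, the zeros of $\cG$ near $(\omega^*,\bm c^*,0)$ form an analytic curve parameterised by $\tau$. The corresponding waves satisfy $\eta=\tau\eta^*+O(\tau^2)$ and $\bm c=\bm c^*+O(\tau)$.

\begin{remark}
Any family of zeros of $\cF$ with $\Psi\in\cX_{\hs}$, $\Psi=r\omega^*+o(r)$ and $\bm c\to\bm c^*$ as $r\downarrow0$ lies on this curve for small $r$; take $\tau=\langle\Psi,\Psi\rangle^{1/2}$. The curve therefore agrees with the ray $\bm s=r\hs$ in the local family of \cite[Theorem 3.1]{HTW}.
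\end{remark}

\section{Global bifurcation}\label{sec:global}

To continue the local curve, we show that the quantity $\cN$ in \eqref{eq:N} controls the whole solution. The first step is to bound the kinetic energy by surface data. We write $\bm N=(-\nabla\eta,1)$.

\begin{lemma}\label{lem:L2}
Let $\eta\in C^1(\T)$ with $-d<\eta\le H$, and let $\bm u\in C^1(\overline{\Omega^\eta};\R^3)$ satisfy \eqref{eq:beltrami} and \eqref{eq:kinematic}. Then
\[
 \int_{\Omega^\eta}|\bm u|^2\de V\le C\int_\T|\bm N|^2\,|\bm u(\bm x',\eta)|^2\de\bm x',
\]
where $C$ depends only on $\alpha$, $\Lambda$ and $H+d$.
\end{lemma}

\begin{proof}
A Beltrami field satisfies $(\bm u\cdot\nabla)\bm u=\frac12\nabla|\bm u|^2$, so the vertical momentum flux $u_3\bm u-\frac12|\bm u|^2\bm e_3$ is divergence-free. Integrating its divergence and using \eqref{eq:kinematic}, we get
\begin{equation}\label{eq:flux}
 \int_\T|\bm u(\bm x',-d)|^2\de\bm x'=\int_\T|\bm u(\bm x',\eta)|^2\de\bm x' .
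\end{equation}

Only finitely many $\mu\in\R$ satisfy $|\bm k|^2+\mu^2=\alpha^2$ for some $\bm k\in\Lambda'$. Choose a coset $Z$ of $\frac{2\pi}{H+d}\Z$ in $\R$ that contains none of them. Since $\Lambda'\times Z$ has finitely many points in each ball, there is a $\delta>0$ such that
\[
 \big||\bm\xi|-|\alpha|\big|\ge\delta(1+|\mu|)\qquad\text{for all }\bm\xi=(\bm k,\mu)\in\Lambda'\times Z .
\]
The corresponding exponentials $e^{i\bm\xi\cdot\bm x}$ form an orthogonal basis of $L^2(\T\times(-d,H))$. Extend $\bm u$ by zero and put $\hat{\bm u}=\int_{\Omega^\eta}\bm u\,e^{-i\bm\xi\cdot\bm x}\de V$. Integrating the divergence and the curl of $\bm u\,e^{-i\bm\xi\cdot\bm x}$ over $\Omega^\eta$ gives
\[
 \bm\xi\cdot\hat{\bm u}=0,\qquad \alpha\hat{\bm u}-i\bm\xi\times\hat{\bm u}=\int_\T\bm j_\mu\,e^{-i\bm k\cdot\bm x'}\de\bm x',
\]
where
\[
 \bm j_\mu=e^{-i\mu\eta}\,\bm N\times\bm u|_{z=\eta}-e^{i\mu d}\,\bm e_3\times\bm u|_{z=-d}.
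\]
The first identity implies $|\bm\xi\times\hat{\bm u}|=|\bm\xi||\hat{\bm u}|$, so the second yields
\[
 \delta(1+|\mu|)\,|\hat{\bm u}|\le\Big|\int_\T\bm j_\mu\,e^{-i\bm k\cdot\bm x'}\de\bm x'\Big| .
\]
We square this and sum, first over $\bm k$ and then over $\mu$. Parseval's identity on both sides gives
\[
 \int_{\Omega^\eta}|\bm u|^2\de V\le\frac1{(H+d)\,\delta^2}\sum_{\mu\in Z}\frac{\|\bm j_\mu\|^2_{L^2(\T)}}{(1+|\mu|)^2}.
\]
Finally, \eqref{eq:flux} shows that $\|\bm j_\mu\|^2_{L^2(\T)}\le4\int_\T|\bm N|^2|\bm u(\bm x',\eta)|^2\de\bm x'$ for every $\mu$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $(\vb,\eta,\bm c)\in\cU\times\R^2$ be a zero of $\cF$ with $\cN(\eta,\bm c)\le R$. Then $\vb$ and $\eta$ are smooth, and for every $m\ge0$,
\begin{equation}\label{eq:apriori}
 \|\vb\|_{m,\gamma}+\|\eta\|_{m+1,\gamma}\le C(m,R).
\end{equation}
\end{proposition}

\begin{proof}
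The curvature term in \eqref{eq:bernoulli} has mean zero, so
\[
 \int_\T\Big(\frac12|\bm u(\bm x',\eta)|^2+g(\eta+d)\Big)\de\bm x'=\Big(\frac12|\bm c|^2+gd\Big)|\T| .
\]
Both terms on the left are non-negative. This bounds $\bm u|_{z=\eta}$ in $L^2$, and it bounds the mean of $\eta$ and hence $\|\eta\|_{1,\gamma}$. By Lemma~\ref{lem:L2}, $\bm u$ is bounded in $L^2(\Omega^\eta)$, and therefore $\vb$ is bounded in $L^2(\Omega^0)$.

Equations \eqref{eq:flat-a} and \eqref{eq:flat-b} say that
\begin{equation}\label{eq:Av}
 \cA_\eta\vb=\big(\alpha\vb,\ \bm U_h(\bm c)|_{z=\eta}\cdot\nabla\eta\big).
\end{equation}
We apply \eqref{eq:divcurl} with $j=0$, followed by the interpolation inequality $\|\vb\|_\infty\le\varepsilon\|\vb\|_{0,\gamma}+C_\varepsilon\|\vb\|_{L^2}$ with $\varepsilon$ small. This gives
\[
 \|\vb\|_{0,\gamma}\le C(1+\|\vb\|_\infty)\le\tfrac12\|\vb\|_{0,\gamma}+C'(1+\|\vb\|_{L^2}),
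\]
and so \eqref{eq:apriori} holds for $m=0$.

Suppose that \eqref{eq:apriori} holds for some $m$. Then $\cM(\nabla\eta)$ and $B$ are bounded in $C^{m,\gamma}$. By \eqref{eq:flat-c} and Theorem~\ref{thm:schauder}\ref{S3}, $\eta$ lies in $C^{m+2,\gamma}$ and is bounded there. The right-hand side of \eqref{eq:Av} is now bounded in $\cW^m\times C^{m+1,\gamma}_{\mathrm o}$. Since $\cA_\eta$ is injective on $\cV^1$, Lemma~\ref{lem:divcurl} shows that $\vb$ lies in $\cV^{m+1}$ and is bounded there. This completes the induction.
\end{proof}

We regard $\cN$ as a continuous function on $\cO$ by evaluating it at $\bm c$ and the surface component $\eta$ of $\tau\omega$.

\begin{lemma}\label{lem:compact}
For every $R$, the set $K_R=\{(\omega,\bm c,\tau)\in\cO:\cG(\omega,\bm c,\tau)=0,\ \cN\le R\}$ is compact.
\end{lemma}

\begin{proof}
Let $(\omega_n,\bm c_n,\tau_n)\in K_R$ and $\Psi_n=\tau_n\omega_n$, so that $\tau_n^2=\langle\Psi_n,\Psi_n\rangle$. By Proposition~\ref{prop:apriori} with $m=k+2$, we may pass to a subsequence along which $(\Psi_n,\bm c_n,\tau_n)\to(\Psi,\bm c,\tau)\in\cU\times\R^2\times\R$. It suffices to find a convergent subsequence of $\omega_n$. If $\tau\neq0$, then $\omega_n\to\Psi/\tau$.

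If $\tau=0$, then $\Psi=0$. The operators $\int_0^1D_\Psi\cF(\theta\Psi_n,\bm c_n)\de\theta$ annihilate $\omega_n$ and converge in norm to $L(\bm c)$. Hence the unit vectors $e_n=\omega_n/\|\omega_n\|_\cX$ satisfy $L(\bm c)e_n\to0$. As $L(\bm c)$ is Fredholm, a subsequence of $e_n$ converges to a non-zero limit. Along it, $\omega_n=e_n/\langle e_n,e_n\rangle^{1/2}$ converges too.
\end{proof}

We can now prove the main theorem. Let $\Sigma$ be the set of solutions $(\bm u,\eta,\bm c)$ of \eqref{eq:problem} with $\bm u\in C^{k+1,\gamma}(\overline{\Omega^\eta};\R^3)$, $\eta\in C^{k+3,\gamma}(\T)$ and $\eta>-d$. It carries the $C^{k+1,\gamma}\times C^{k+2,\gamma}\times\R^2$ topology, where velocity fields on different domains are compared through $\bm u\circ\frakF$.

\begin{theorem}\label{thm:main}
Let $k\ge0$ and $\gamma\in(0,1)$, and assume \ref{H1}--\ref{H3}. For every $\hs\in S^1$ with $\hat s_1\hat s_2\ne0$ there is a continuous curve
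\[
 \cD(\hs)=\{(\bm u(t),\eta(t),\bm c(t)):t\in[0,\infty)\}\subset\Sigma
\]
which starts at $(\bm U(\bm c^*),0,\bm c^*)$, extends the local curve of Section~\ref{sec:local} for $\tau\ge0$, and has a local analytic re-parameterisation at each point. The union $\cD$ of these curves is connected. For each $\hs$, at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
 \item\label{alt1} $\|\nabla\eta(t_n)\|_{0,\gamma}\to\infty$ or $|\bm c(t_n)|\to\infty$ for some sequence $t_n\to\infty$;
 \item\label{alt2} $\min\eta(t_n)\to-d$ for some sequence $t_n\to\infty$;
 \item\label{alt3} $\cD(\hs)$ is a closed loop, and $(\bm u(T),\eta(T),\bm c(T))=(\bm U(\bm c^*),0,\bm c^*)$ for some $T>0$.
\end{enumerate}
In fact, if \ref{alt3} fails, then $\cN(\eta(t),\bm c(t))\to\infty$ as $t\to\infty$.

The coefficient of $\cos(\bm k_j\cdot\bm x')$ in $\eta(t)$ is $r(t)\hat s_j$, where $r$ is a continuous function whose zeros form a discrete set. Whenever $r(t)\neq0$, the wave is genuinely three-dimensional: there is no horizontal direction in which $\eta(t)$ is constant.
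\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:global} to $\cG$, with $w=(\omega,\bm c)$. Assumptions \ref{G1} and \ref{G2} are Proposition~\ref{prop:regular}. For \ref{G3}, consider a bounded set of zeros at positive distance from $\partial\cO$. If $\min\eta<0$, multiplying $\tau$ by $d/|\min\eta|$ produces a point of $\partial\cO$. Hence $\min\eta$ stays away from $-d$ on this set. The set therefore lies in some $K_R$, which is compact by Lemma~\ref{lem:compact}.

We obtain a curve $(\omega(t),\bm c(t),\tau(t))$ of zeros of $\cG$ starting at $(\omega^*,\bm c^*,0)$. Set $(\vb,\eta)=\tau\omega$ and
\[
 \bm u\circ\frakF=\bm U(\bm c)\circ\frakF+J^{-1}D\frakF\,\vb .
\]
The triple $(\bm u\circ\frakF,\eta,\bm c)$ depends analytically on $(\omega,\bm c,\tau)$ in $C^{k+1,\gamma}\times C^{k+2,\gamma}\times\R^2$, and the solutions are smooth by Proposition~\ref{prop:apriori}. This defines a curve $\cD(\hs)\subset\Sigma$ with the stated regularity. All of these curves have the same starting point, so $\cD$ is connected.

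If the curve of zeros of $\cG$ is periodic, then \ref{alt3} holds. Otherwise it eventually leaves every compact subset of $\cO$, and in particular every $K_R$. Thus $\cN\to\infty$, which implies \ref{alt1} or \ref{alt2}.

Since $\tau\omega\in\cX_{\hs}$, the two coefficients of $\eta$ are $r\hat s_1$ and $r\hat s_2$, where $r$ is a bounded linear functional of $\tau\omega$. Moreover, $r(t)=t+O(t^2)$ for small $t$. After a local re-parameterisation $r$ is analytic, so the set of accumulation points of its zeros is both open and closed in $[0,\infty)$. This set does not contain $0$, and hence it is empty. Finally, if $r(t)\ne0$ and $\bm e\cdot\nabla\eta(t)\equiv0$ for some $\bm e\in\R^2$, then $\bm e\cdot\bm k_1=\bm e\cdot\bm k_2=0$, so $\bm e=0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Blow-up of the surface gradient.}
It is asked in \cite{HTW} whether the $C^{0,\gamma}$ norm in alternative \ref{alt1} can be replaced by the supremum norm. We do not settle this. However, the first paragraph of the proof of Proposition~\ref{prop:apriori} bounds $\|\bm u\|_{L^2(\Omega^\eta)}$ in terms of $\|\nabla\eta\|_\infty$ and $|\bm c|$ alone, even if the surface approaches the bed. The H\"older norm of $\nabla\eta$ is needed only afterwards, to pass from $L^2$ to H\"older bounds.

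\paragraph{Analyticity of the waves.}
Our argument shows that each wave is smooth, which is all that Theorem~\ref{thm:main} requires. The waves are in fact real-analytic in space. This is a separate result \cite[Appendix E]{HTW}, which we neither use nor reprove.

\appendix

\section{Schauder estimates}\label{app:schauder}

We use the following classical facts about scalar equations. Recall that $\|\cdot\|_{-1,\gamma}=\|\cdot\|_\infty$.

\begin{theorem}\label{thm:schauder}
Let $m\ge0$, and let $P$ be a symmetric matrix function of class $C^{m,\gamma}$ with $P\ge\lambda I$ for some $\lambda>0$. The constants below depend only on $m$, $\gamma$, $\lambda$, $g$, the domain and an upper bound for $\|P\|_{m,\gamma}$.
\begin{enumerate}[label=(\alph*)]
 \item\label{S1} If $\phi\in H^1(\Omega^0)$ satisfies $\int_{\Omega^0}P\nabla\phi\cdot\nabla\chi\de V=\int_{\Omega^0}(\bm h\cdot\nabla\chi+q\chi)\de V$ for all $\chi\in H^1(\Omega^0)$, then
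 \[
  \|\phi\|_{m+1,\gamma}\le C\big(\|\phi\|_{L^2}+\|\bm h\|_{m,\gamma}+\|q\|_{m-1,\gamma}\big).
 \]
 \item\label{S2} If $\phi\in H^1_0(\Omega^0)$ and $-\Delta\phi=q$, then $\|\phi\|_{m+1,\gamma}\le C\|q\|_{m-1,\gamma}$.
 \item\label{S3} The operator $g-P:D^2$ is an isomorphism from $C^{m+2,\gamma}(\T)$ to $C^{m,\gamma}(\T)$, and its inverse has norm at most $C$.
\end{enumerate}
In \ref{S1} and \ref{S2}, finiteness of the right-hand side implies $\phi\in C^{m+1,\gamma}(\overline{\Omega^0})$.
\end{theorem}

Part \ref{S1} is the Schauder estimate for the conormal problem; see \cite[Chapter 3]{Troianiello}. Its local form at the boundary is stated for all $m\ge0$ in \cite[Theorem 1.1]{TTV}, where one takes the weight exponent to be zero. For \ref{S2}, see \cite[Chapter 6 and Section 8.11]{GT}. Part \ref{S3} follows from the maximum principle, interior Schauder estimates and the method of continuity \cite[Theorems 5.2, 6.2 and 6.17]{GT}. If $P$ is even, then the operator in \ref{S3} commutes with the reflection, so it restricts to an isomorphism between the spaces of even functions.

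\section{The analytic global implicit function theorem}\label{app:global}

The following is \cite[Theorem B.1]{CWW}, in the case where loss of Fredholmness and loss of compactness are ruled out by assumption. It is the implicit function form of \cite[Theorem 9.1.1]{BT} and \cite[Theorem 6]{CSV}.

\begin{theorem}\label{thm:global}
Let $X$ and $Y$ be real Banach spaces, let $\cO\subset X\times\R$ be open, and let $G\colon\cO\to Y$ be real-analytic with $G(w_0,0)=0$. Assume that
\begin{enumerate}[label=(G\arabic*)]
 \item\label{G1} $D_wG(w_0,0)$ is an isomorphism;
 \item\label{G2} $D_wG$ is Fredholm of index zero at every zero of $G$;
 \item\label{G3} every bounded set of zeros of $G$ at positive distance from $\partial\cO$ is relatively compact.
\end{enumerate}
Then the half $\tau\ge0$ of the local curve of zeros through $(w_0,0)$ extends to a continuous curve of zeros $(w(t),\tau(t))$, $t\in[0,\infty)$, with $w(0)=w_0$ and $\tau(t)=t$ for small $t$. Near each $t$, the curve becomes real-analytic after a homeomorphic change of parameter. Either the curve is periodic in $t$, or
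\[
 \|w(t)\|+|\tau(t)|+\frac1{\operatorname{dist}\big((w(t),\tau(t)),\partial\cO\big)}\to\infty\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Alberti} G.~S. Alberti, H\"older regularity for Maxwell's equations under minimal assumptions on the coefficients, \emph{Calc. Var. Partial Differential Equations} 57 (2018); arXiv:1604.03741.

\bibitem{BBM} T.~Barbieri, M.~Berti and M.~Mazzucchelli, Equivariant critical point theory and bifurcation of $3d$ gravity-capillary Stokes waves, arXiv:2603.27847 (2026).

\bibitem{BCFP} P.~Benevieri, A.~Calamai, M.~Furi and M.~P. Pera, Global persistence of the unit eigenvectors of perturbed eigenvalue problems in Hilbert spaces: the odd multiplicity case, arXiv:2101.02910 (2021).

\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation: An Introduction}, Princeton University Press, 2003.

\bibitem{CWW} R.~M. Chen, S.~Walsh and M.~H. Wheeler, Global bifurcation for monotone fronts of elliptic equations, \emph{J. Eur. Math. Soc.}; arXiv:2005.00651.

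\bibitem{CSV} A.~Constantin, W.~Strauss and E.~V\u{a}rv\u{a}ruc\u{a}, Global bifurcation of steady gravity water waves with critical layers, \emph{Acta Math.} 217 (2016), 195--262.

\bibitem{CN} W.~Craig and D.~P. Nicholls, Traveling two and three dimensional capillary gravity water waves, \emph{SIAM J. Math. Anal.} 32 (2000), 323--359.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

\bibitem{Dancer} E.~N. Dancer, Global structure of the solutions of non-linear real analytic eigenvalue problems, \emph{Proc. London Math. Soc.} (3) 27 (1973), 747--765.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GNPW} M.~D. Groves, D.~Nilsson, S.~Pasquali and E.~Wahl\'en, Analytical study of a generalised Dirichlet--Neumann operator and application to three-dimensional water waves on Beltrami flows, \emph{J. Differential Equations} 413 (2024), 129--189.

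\bibitem{Hahner} P.~H\"ahner, A periodic Faddeev-type solution operator, \emph{J. Differential Equations} 128 (1996), 300--308.

\bibitem{HTW} B.~Hilder, G.~To and E.~Wahl\'en, Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows, arXiv:2607.03282 (2026).

\bibitem{Kress} R.~Kress, A boundary integral equation method for a Neumann boundary problem for force-free fields, \emph{J. Engrg. Math.} 15 (1981), 29--48.

\bibitem{LSW} E.~Lokharu, D.~S. Seth and E.~Wahl\'en, An existence theory for small-amplitude doubly periodic water waves with vorticity, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 607--637.

\bibitem{RS} J.~Reeder and M.~Shinbrot, Three-dimensional, nonlinear wave interaction in water of constant depth, \emph{Nonlinear Anal.} 5 (1981), 303--323.

\bibitem{Seth} D.~S. Seth, Internal doubly periodic gravity-capillary waves with vorticity, \emph{SIAM J. Math. Anal.} 56 (2024).

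\bibitem{TTV} S.~Terracini, G.~Tortone and S.~Vita, Higher order boundary Harnack principle via degenerate equations, \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2301.00227.

\bibitem{Troianiello} G.~M. Troianiello, \emph{Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\end{thebibliography}

\end{document}
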